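# Stable pairs of arbitrary rank: integral perfection and the cohomology ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wentworth and Wilkin constructed an equivariantly perfect stratification of the singular space of rank 2 holomorphic pairs on a curve. We prove their theorem in every rank, with integer coefficients, for every value of the stability parameter. We also present the integral equivariant cohomology ring of the space of semistable pairs by generators and relations. The main new input is that, in rank at least 2, the space of pairs with nonzero section is weakly contractible.

## 1. Introduction

Let $C$ be a compact connected Riemann surface of genus $g\ge0$. Fix a Hermitian bundle of rank $r\ge1$ and degree $d$, with unitary gauge group $\mathcal G$. Let $\mathcal B$ be the space of pairs $(E,\phi)$, where $E$ is a holomorphic structure on this bundle and $\phi\in H^0(E)$. It is contractible but in general singular. Let $\mathcal B^\circ\subset\mathcal B$ be the open set where $\phi\neq0$.

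For a pair, put $Q=\operatorname{coker}(\phi:\mathcal O\to E)$. Write $\mu_{\max}$ for the largest slope of a nonzero subbundle and $\mu_{\min}$ for the smallest slope of a nonzero locally free quotient, with $\mu_{\min}=+\infty$ for torsion sheaves. Define
$$X(a,b)=\{(E,\phi)\in\mathcal B:\ \mu_{\max}(E)\le a,\ \mu_{\min}(Q)\ge b\},$$
$$\delta_\tau(E,\phi)=\max\{\mu_{\max}(E)-\tau,\ \tau-\mu_{\min}(Q),\ 0\}.$$
The set of $\tau$-semistable pairs in Bradlow's sense [Br] is $\mathcal B^\tau_{ss}=X(\tau,\tau)$.

The *$\tau$-type* of a pair is the list of ranks $r_i$ and slopes $\mu_i$ of the Harder–Narasimhan (HN) factors of $E$ of slope $>\tau$, together with those of $Q/\text{torsion}$ of slope $<\tau$. In §8 we check that the strata of fixed $\tau$-type are the Morse strata of the Yang–Mills–Higgs flow, and that $\delta_\tau$ is the operator norm of the moment map at the limit of the flow.

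### Previous results

* In rank 1, Macdonald [Mac] computed the cohomology ring of the moduli space $S^dC$.
* In rank 2, for $g\geq 2$ and $d/2<\tau<d$, Wentworth and Wilkin [WW] showed that the Morse stratification of $\mathcal B$ fails to be perfect, but that the coarser filtration by sublevel sets of $\delta_\tau$ is perfect in rational equivariant cohomology. They deduced Kirwan surjectivity and surjectivity for the embedding into higher degree.
* The Betti numbers of the smooth moduli spaces are due to Thaddeus [Th] in rank 2, Muñoz [Mu] in rank 3, and Mozgovoy–Reineke [MR] in all ranks. These computations do not determine the ring.
* For generic $\tau$ the moduli space is smooth and projective, and generation by tautological classes is accessible by the standard diagonal method [Be, Mar]. We do not claim that special case as new.
* For bundles without a section, of coprime rank and degree, Earl and Kirwan [EK] found a complete set of relations over $\mathbb Q$.

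General results on integral Kirwan surjectivity, such as [PT], concern smooth compact manifolds and do not apply to $\mathcal B$.

### New results

Cohomology has integer coefficients unless stated otherwise.

**Theorem 1.** *For all $g,r,d$ and all real $b\le a$, the ring $H^*_{\mathcal G}(X(a,b))$ is torsion free and $H^*(B\mathcal G)\to H^*_{\mathcal G}(X(a,b))$ is surjective. In particular, for every real $\tau$:*

1. *The sublevel sets $X_0\subset X_1\subset\cdots$ of $\delta_\tau$ form an equivariantly perfect filtration of $\mathcal B$ over $\mathbb Z$. That is,*
$$0\to H^*_{\mathcal G}(X_n,X_{n-1})\to H^*_{\mathcal G}(X_n)\to H^*_{\mathcal G}(X_{n-1})\to0$$
*is an exact sequence of free abelian groups for each $n$.*
2. *The Kirwan map $H^*(B\mathcal G)\to H^*_{\mathcal G}(\mathcal B^\tau_{ss})$ is surjective.*
3. *For an effective divisor $D$, the embedding $(E,\phi)\mapsto(E(D),\phi)$ of $\tau$-semistable pairs into $(\tau+\deg D)$-semistable pairs induces a surjection on equivariant cohomology.*

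For $r=2$, the filtration in (1) is the modified Morse stratification of [WW]. The next theorem shows that the modification is needed only because of the zero section.

**Theorem 2.**

1. *If $r\ge2$, then $\mathcal B^\circ$ is weakly contractible.*
2. *For all $r$ and $\tau$, the unmodified Morse stratification of $\mathcal B^\circ$ is equivariantly perfect over $\mathbb Z$. More precisely, for every open union $U\subset\mathcal B^\circ$ of $\tau$-type strata, $H^*_{\mathcal G}(U)$ is a torsion-free quotient of $H^*(B\mathcal G)$.*

Finally we determine the kernel of the Kirwan map. The *class* of a sheaf is its pair (rank, degree). Put $\alpha=(r,d)$. Let $\mathrm{Bun}_\alpha\simeq B\mathcal G$ be the stack of bundles of class $\alpha$, with universal bundle $\mathbb E$, and put $H_\alpha=H^*(\mathrm{Bun}_\alpha)$. By Atiyah and Bott [AB, §2, especially Prop. 2.20]:

> **(AB)** $H_\alpha$ is torsion free and of finite rank in each degree. As a ring it is generated by the Künneth components of the $c_i(\mathbb E)$ and by the classes $c_i(R\Gamma(\mathbb E))$.

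Here and below, $R\Gamma$ and $R\mathrm{Hom}$ are taken along $C$. For $\gamma=(s,e)$, let $\mathbb F$ be the universal bundle for the semistable stack $\mathrm{Bun}^{ss}_\gamma$. On $\mathrm{Bun}^{ss}_\gamma\times\mathrm{Bun}_\alpha$ consider the K-theory classes
$$K^+_\gamma=-R\mathrm{Hom}(\mathbb F,\mathbb E),\qquad K^-_\gamma=R\Gamma(\mathbb F)-R\mathrm{Hom}(\mathbb E,\mathbb F).$$
Their ranks are
$$\rho^+_\gamma=rs(g-1)+re-sd,\qquad \rho^-_\gamma=(r-1)s(g-1)+sd-(r-1)e .$$
The *coefficients* of a cohomology class on this product are the elements of $H_\alpha$ obtained by expanding it in a basis of the free abelian group $H^*(\mathrm{Bun}^{ss}_\gamma)$.

**Theorem 3.** *Let $r\ge2$ and $\tau>d/r$. Then $H^*_{\mathcal G}(\mathcal B^\tau_{ss})=H_\alpha/I_\tau$, where the ideal $I_\tau$ is generated by the coefficients of*

* *$c_k(K^+_\gamma)$, for $0<s<r$, $e/s>\tau$ and $k>\rho^+_\gamma$;*
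* *$c_k(K^-_\gamma)$, for $0<s<r$, $e/s<\tau$ and $k>\rho^-_\gamma$.*

For generic $\tau$, this presents the integral cohomology ring of the moduli space of stable pairs. To our knowledge Theorem 3 is new even in rank 2 and over $\mathbb Q$.

## 2. Conventions

Let $\mathcal P_\alpha$ be the algebraic stack of pairs, with isomorphisms preserving $\phi$. Let $\mathcal P^\circ_\alpha$ be its open substack $\{\phi\ne0\}$.

Our stacks are increasing unions of open quotient stacks $[Y/GL_N]$, and their homotopy types are given by the Borel construction. We use the standard identification of an open substack of $\mathcal P_\alpha$ with the homotopy quotient by $\mathcal G$ of the corresponding subset of $\mathcal B$. To obtain it, fix $p\in C$ and, over a bounded open set of bundles, add a basis of $H^0(E(np))$ for $n\gg0$. The resulting space is a principal $GL_N$-bundle over the subset of $\mathcal B$ and a principal $\mathcal G^{\mathbb C}$-bundle over $Y$. We use the same symbol for the subset and the substack.

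Write $\chi(A,B)=\dim\mathrm{Hom}(A,B)-\dim\mathrm{Ext}^1(A,B)$, which depends only on the classes. Write $\deg_c=\deg-\,c\cdot\mathrm{rk}$. We use two standard facts.

* **(Codim)** Removing a closed substack of codimension $>q$ from a smooth stack does not change $\pi_i$ or $H^i$ for $i\le q$.
* **(Quot)** Fix a set of classes whose degrees are bounded above. In a family of sheaves, the locus of fibres having a quotient with class in this set is closed. Indeed, relative Quot schemes are proper, and locally only finitely many of these classes occur.

In particular, $X(a,b)$ is open.

The letter $\Lambda$ denotes $\mathbb Z$ or a finite prime field. Call a stack $Y$ over $\mathrm{Bun}_\alpha$ **good** if $H^*(\mathrm{Bun}_\alpha;\Lambda)\to H^*(Y;\Lambda)$ is onto for every $\Lambda$. If $Y$ is good, then by (AB) every class on $Y$ modulo a prime lifts to an integral class. Hence $H^*(Y)$ is torsion free. It has finite rank in each degree, so the Künneth formula holds for products of good stacks.

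## 3. Removing the zero section

We approximate stacks by Quot schemes, an idea of Bifet, Ghione and Letizia [BGL]. The point is that the Quot schemes approximating $\mathcal P^\circ_\alpha$ deform to those approximating $\mathrm{Bun}_\alpha$.

For a bundle $V$ of rank at most $r$, let $\mathcal I(V)$ be the stack of sheaf injections $V\hookrightarrow E$ with $E\in\mathrm{Bun}_\alpha$. Thus $\mathcal I(0)=\mathrm{Bun}_\alpha$ and $\mathcal I(\mathcal O)=\mathcal P^\circ_\alpha$. Deformations are governed by the complex $[\mathcal End\,E\to\mathcal Hom(V,E)]$, placed in degrees 0 and 1. Its cokernel is torsion, so $\mathbb H^2=0$. Hence $\mathcal I(V)$ is smooth of pure dimension $\chi(V,\alpha)-\chi(\alpha,\alpha)$.

**Lemma 4.** *There is a constant $\kappa=\kappa(g,r,d)$ such that, for $V\in\{0,\mathcal O\}$ and all $c$, the locus $\{\mu_{\max}(E)>c\}$ has codimension at least $c-\kappa$ in $\mathcal I(V)$.*

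*Proof.* Consider the HN stratum of $\mathrm{Bun}_\alpha$ with slopes $\nu_1\ge\dots\ge\nu_r$, repeated according to rank. By [AB, (7.16)] its codimension is
$$\sum_{\nu_i>\nu_j}(\nu_i-\nu_j+g-1)\ \ge\ \sum_j(\nu_1-\nu_j)-r^2 .$$
Since $\nu_r\le d/r$, this settles the case $V=0$.

A semistable bundle of rank $s$ and slope $\nu$ has $h^0\le s\max(\nu+1,0)$, as one sees by twisting down until the slope is negative. By Riemann–Roch it has $h^1\le s(g+\max(-\nu,0))$.

The fibre of $\mathcal P_\alpha^\circ$ over $E$ has dimension at most $\chi(\mathcal O,E)+h^1(E)$. So the preimage of our stratum has codimension at least
$$\sum_j\bigl(\nu_1-\max(\nu_j,0)\bigr)-r^2-rg .$$
If this preimage is nonempty, then $\nu_1\ge0$. All terms of the sum are then nonnegative, and the last is at least $\nu_1-\max(d/r,0)$. ∎

**Lemma 5.** *Let $V\in\{0,\mathcal O\}$ have rank $k<r$, and put $V_n=V\oplus\mathcal O(-np)^{\oplus(r-k)}$. Given $q$, for all large $n$ the forgetful map $f:\mathcal I(V_n)\to\mathcal I(V)$ is an isomorphism on $\pi_i$ for $i\le q$.*

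*Proof.* The fibre of $f$ over $V\hookrightarrow E$ is open in $H^0(E(np))^{r-k}$. If it is nonempty, then $E(np)$ contains $V_n(np)$ with torsion quotient, so $h^1(E(np))\le rg$ for $n\geq 0$. Thus the fibre dimension exceeds $\dim\mathcal I(V_n)-\dim\mathcal I(V)$ by at most $r^2g$.

Choose $c>q+\kappa+r^2g$ and put $U=\{\mu_{\max}(E)\le c\}\subset\mathcal I(V)$. By Lemma 4, the complements of $U$ and of $f^{-1}U$ have codimension $>q$, for every $n\ge0$.

Fix a reduced divisor $D$ of degree $q+1$. The bundles in $U$ form a bounded family, so for large $n$ they all satisfy $H^1(E(np-D))=0$. Then $f^{-1}U$ is open in a vector bundle over $U$ with fibre $H^0(E(np))^{r-k}$.

A tuple $(s_1,\dots,s_{r-k})$ lies outside $f^{-1}U$ exactly when some $s_i$ is a section of $A(np)$, where $A\subsetneq E$ is the subbundle generically generated by $V,s_1,\dots,s_{i-1}$. Since $H^0(E(np))\to E(np)|_D$ is onto, this imposes at least $q+1$ independent linear conditions on $s_i$. So the complement of $f^{-1}U$ in the vector bundle has codimension $>q$. Now apply (Codim) three times. ∎

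*Proof of Theorem 2(1).* The rank $r$ bundles
$$W_0=\mathcal O\oplus\mathcal O(-rnp)^{\oplus(r-1)},\qquad W_1=\mathcal O(-(r-1)np)^{\oplus r}$$
have the same determinant. On a curve, $r-1$ general sections of a globally generated rank $r$ bundle are everywhere independent. So for a sufficiently negative line bundle $L$, both bundles are extensions of $\det W_0\otimes L^{1-r}$ by $L^{\oplus(r-1)}$. Joining the two extension classes gives a family $W_t$, $t\in\mathbb A^1$.

Dualizing identifies $\mathcal I(W_t)$ with the Quot scheme of torsion quotients of $W_t^\vee$ of length $d-\deg W_0$. The relative Quot scheme is projective over $\mathbb A^1$. It is smooth over $\mathbb A^1$ because $\mathrm{Ext}^1$ from a vector bundle to a torsion sheaf vanishes. By Ehresmann's theorem, the inclusion of each fibre into the total space is a homotopy equivalence. The total space maps to $\mathrm{Bun}_\alpha$, compatibly with the forgetful maps on the fibres.

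Fix $q$ and take $n$ large. By Lemma 5 with $V=0$, the map $\mathcal I(W_1)\to\mathrm{Bun}_\alpha$ is an isomorphism on $\pi_{\le q}$. Hence so is the composite
$$\mathcal I(W_0)\to\mathcal P^\circ_\alpha\to\mathrm{Bun}_\alpha .$$
The first arrow is an isomorphism on $\pi_{\le q}$ by Lemma 5 with $V=\mathcal O$. As $q$ is arbitrary, the second arrow is a weak equivalence. Its homotopy fibre is $\mathcal B^\circ$. ∎

In rank 1, $\mathcal P^\circ_{(1,d)}=S^dC$, which is empty if $d<0$. By [Mac], its integral cohomology is torsion free and is generated by $c_1(\mathbb E_p)$ and classes from the Jacobian. Therefore
$$\mathcal P^\circ_\alpha\ \text{ is good for every class }\alpha\text{ of positive rank.}\tag{1}$$

## 4. Elementary strata

Fix classes $\alpha_1,\dots,\alpha_\ell$ of positive rank with sum $\alpha$, and an index $m$. Let $\mathcal F$ be the stack of pairs $(E,\phi)$ with a filtration by subbundles $0=E_0\subset\dots\subset E_\ell=E$ such that:

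* $F_i=E_i/E_{i-1}$ has class $\alpha_i$;
* $\phi\in H^0(E_m)$, and its image $\bar\phi\in H^0(F_m)$ is nonzero.

Put $G_m=\operatorname{coker}\bar\phi$, and $G_i=F_i$ for $i\ne m$. Passing to graded pieces gives a map
$$\mathrm{gr}:\mathcal F\to\mathcal P^\circ_{\alpha_m}\times\prod_{i\ne m}\mathrm{Bun}_{\alpha_i}.$$
Let $\mathcal Z$ be an open substack of the target on which
$$\mu_{\min}(G_i)>\mu_{\max}(F_j)\quad\text{for all }i<j.\tag{2}$$
We call $S=\mathrm{gr}^{-1}\mathcal Z$ the *elementary stratum with base $\mathcal Z$*. Omitting the section throughout defines elementary strata of $\mathrm{Bun}_\alpha$, and the next lemma holds for them with the same proof.

Let $\mathcal End'E$ be the sheaf of endomorphisms preserving the filtration.

**Lemma 6.**

(a) *The map $S\to\mathcal Z$ is a homotopy equivalence.*

(b) *$S$ is smooth, and $S\to\mathcal P^\circ_\alpha$ is a locally closed embedding of codimension $c=-\sum_{i<j}\chi(G_i,F_j)$. Its normal space is $\mathbb H^1(N^\bullet)$, where*
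$$N^\bullet=[\mathcal End\,E/\mathcal End'E\to E/E_m],\qquad u\mapsto u\phi .$$

(c) *If $S$ is closed in an open substack $U\subset\mathcal P_\alpha^\circ$, with inclusion $\iota$, then the following sequence is exact:*
$$0\to H^{*-2c}(S;\Lambda)\xrightarrow{\iota_*}H^*(U;\Lambda)\to H^*(U\setminus S;\Lambda)\to0 .$$

*Proof.* (a) Direct sum gives a section of $\mathrm{gr}$. The Rees construction, which rescales $F_i$ by $t^{m-i}$ and lets $t\to0$, is a homotopy over $\mathcal Z$ from the identity to the projection onto this section.

(b) Deformations in $\mathcal F$ are governed by $[\mathcal End'E\to E_m]$. This map is generically onto because $\bar\phi\ne0$. Hence $\mathbb H^2=0$ and $\mathcal F$ is smooth.

The quotient of $[\mathcal End\,E\to E]$ by this subcomplex is $N^\bullet$. It has a filtration with graded pieces $R\mathcal Hom(G_i,F_j)$, $i<j$. By (2), its hypercohomology is concentrated in degree 1. So $S\to\mathcal P^\circ_\alpha$ is unramified, with the stated normal space.

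Next we show that the filtration is unique. Suppose $A\subset G$ are coherent sheaves, $G/A$ is locally free, and $\mu_{\min}(A)>\theta>\mu_{\max}(G/A)$. For any subsheaf $A'\subset G$,
$$\deg_\theta A'=\deg_\theta(A'\cap A)+\deg_\theta\operatorname{im}(A'\to G/A)\le\deg_\theta A,\tag{3}$$
with equality only if $A'=A$. So $A$ is the only subsheaf of $G$ in its class. By (2), this applies to $E_k\subset E$ for $k<m$, and to $E_k/\mathcal O\subset Q$ for $k\ge m$.

Let $\overline{\mathcal F}\to\mathcal P^\circ_\alpha$ be the relative flag Quot scheme of chains of subsheaves of the given classes with $\phi\in H^0(E_m)$. It is proper over $\mathcal P^\circ_\alpha$ and contains $S$ as an open substack. By uniqueness, a fibre that meets $S$ is a single point. Hence $S$ is the full preimage of the open complement of the image of $\overline{\mathcal F}\setminus S$. Over that open set, $S$ is proper, injective and unramified, so it is a closed embedding.

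(c) This is the Atiyah–Bott argument. By the Thom–Gysin sequence, it suffices to show that the Euler class of the normal bundle is not a zero divisor. Along the direct sum section, the normal bundle is $\bigoplus_{i<j}N_{ij}$, where $N_{ij}$ has fibre $\mathrm{Ext}^1(G_i,F_j)$.

Fix $i<j$. One of these two indices differs from $m$. Tensoring that factor by a line defines a map $t:B\mathbb C^*\times\mathcal Z\to\mathcal Z$. It has a section, so $t^*$ is injective. Also $t^*e(N_{ij})\in H^*(\mathcal Z;\Lambda)[x]$ is a polynomial in $x$ with leading coefficient $\pm1$, so it is not a zero divisor. Hence $e(N_{ij})$ is not a zero divisor, and neither is the product of these classes. ∎

## 5. Proof of Theorem 2(2)

**The filtration of a pair** (compare [MR, §4]). Let $E^+\subset E$ be the HN step comprising the factors of slope $>\tau$. Let $Q\to E^-$ be the HN quotient comprising the factors of slope $<\tau$. Since $\mathrm{Hom}(E^+,E^-)=0$, the subbundle $E^0=\ker(E\to E^-)$ contains $E^+$. It also contains $\phi$.

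Put $F=E^0/E^+$, with induced section $\bar\phi$. Then $F\subset E/E^+$, and $\operatorname{coker}\bar\phi$ is a quotient of $\ker(Q\to E^-)$. So $(F,\bar\phi)$ is zero or $\tau$-semistable. Refining $E^+\subset E^0\subset E$ by the HN filtrations of $E^\pm$ gives the *$\tau$-filtration*. The classes of its factors are determined by the $\tau$-type.

**Ordering the types.** For $c\ge\tau$ and $c\le\tau$ respectively, put
$$h^+_c=\max_{A\subset E}\deg_cA=\sum r_i\max(\mu_i-c,0),$$
$$h^-_c=\max_{Q\twoheadrightarrow B}(-\deg_cB)=\sum r_i\max(c-\mu_i,0).$$
The sums run over the $\tau$-type. These numbers determine the type, and they are upper semicontinuous in families by (Quot). Moreover,
$$\epsilon:=\sum r_i(\mu_i-\tau)^2=2\int_\tau^\infty h^+_c\,dc+2\int_{-\infty}^\tau h^-_c\,dc .$$
Locally only finitely many types occur. It follows that a pair in the closure of a stratum either lies in that stratum or has strictly larger $\epsilon$. Only finitely many types have $\epsilon$ below a given bound. So if we list the strata by increasing $\epsilon$, every initial union is open.

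**The strata in $\mathcal P^\circ_\alpha$.** Fix a type. There are two cases.

*Case 1: $F\ne0$ and $\mu(F)<\tau$.* Semistability forces $\bar\phi\ne0$. The stratum is then the elementary stratum whose base is the product of the stack of $\tau$-semistable pairs $(F,\bar\phi)$ and the stacks of semistable bundles for the other factors. Condition (2) holds because $\mu_{\max}(F)\le\tau\le\mu_{\min}(\operatorname{coker}\bar\phi)$.

*Case 2: $F=0$ or $\mu(F)=\tau$.* Then the $\tau$-filtration is the HN filtration $E_\bullet$ of $E$. The stratum consists of the pairs with this HN type and with $0\ne\phi\in H^0(E^0)$, where $E^0$ is the HN step comprising the slopes $\geq\tau$.

Subdivide the stratum according to the least $m$ with $\phi\in H^0(E_m)$. Each piece is an elementary stratum, whose base is defined by requiring every $F_i$ to be a semistable bundle. Condition (2) holds because $\mu_{\min}(G_m)\ge\mu(F_m)$. The condition $\phi\in H^0(E_m)$ is closed in the stratum, by (3) and by (Quot) applied to $Q$. So the pieces can be attached one at a time, in decreasing order of $m$.

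**Conclusion.** Let $U\subset\mathcal P^\circ_\alpha$ be an open union of strata, and let $U_n$ be its union with the first $n$ strata. By Lemma 6(c), each map $H^*(U_{n+1};\Lambda)\to H^*(U_n;\Lambda)$ is onto. By Milnor's exact sequence, $H^*(\mathcal P^\circ_\alpha;\Lambda)$ surjects onto the inverse limit, and hence onto $H^*(U;\Lambda)$. By (1), $U$ is good. ∎

The same argument without the section gives the theorem of Atiyah and Bott:
$$\text{every open union of HN strata of }\mathrm{Bun}_\alpha\text{ is good.}\tag{4}$$

## 6. Proof of Theorem 1

The stack $X=X(a,b)$ may meet the zero section and be singular. We compare it with $W=\{\mu_{\max}(E)\le a\}\subset\mathrm{Bun}_\alpha$, using a stratification in which all pairs with $\phi=0$ lie in one open stratum.

For a bundle $E$, let $A\subset E$ be the HN step comprising the slopes $\ge b$, and put $B=E/A$. Let $W_\gamma\subset W$ be the locus where $B$ has class $\gamma$, and let $X_\gamma$ be its preimage in $X$.

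Order the possible classes by decreasing $\deg_b\gamma$, breaking ties by decreasing rank. The computation in (3) shows that any quotient $B'$ of $E$ has $\deg_bB'\ge\deg_bB$, with equality only if $B'$ surjects onto $B$. So the class of $B$ is the last among the classes of quotients of $E$. By (Quot), the initial unions $W_{\le\gamma}$ and $W_{<\gamma}$ are open. They are good by (4).

For $\gamma=(s,e)\ne0$, put
$$M_\gamma(b)=\{(B,\psi)\in\mathcal P_\gamma:\ \mu_{\max}(B)<b\le\mu_{\min}(\operatorname{coker}\psi)\}.$$
The inequalities force $\psi\neq0$. Since slopes have bounded denominators, $M_\gamma(b)$ is the $(b-\eta)$-semistable locus for small $\eta>0$. So it is good by §5. It is empty unless $b(s-1)\le e<bs$, which leaves finitely many $\gamma$.

A map from $E$ to a semistable bundle of slope $<b$ factors through $B$. Hence, for $E\in W_\gamma$ with $\gamma\ne0$,
$$(E,\phi)\in X\iff(B,\bar\phi)\in M_\gamma(b),\tag{5}$$
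where $\bar\phi$ is the image of $\phi$.

**Claim.** *The pullback $H^*(W_{\le\gamma},W_{<\gamma};\Lambda)\to H^*(X_{\le\gamma},X_{<\gamma};\Lambda)$ is onto.*

If $\gamma=0$ or $\gamma=\alpha$, the strata $W_\gamma$ and $X_\gamma$ are open, and the relative groups are their cohomology groups. For $\gamma=0$, the stack $X_\gamma$ consists of all pairs with $E\in W_\gamma$, so it retracts onto $W_\gamma$ by scaling $\phi$. For $\gamma=\alpha$, the stack $X_\gamma=M_\alpha(b)$ is good. The claim follows in both cases.

Otherwise, by (5) and $b\le a$, the stacks $W_\gamma$ and $X_\gamma$ are elementary strata with $\ell=2$, and with $m=2$ for $X_\gamma$. Their bases are
$$\mathrm{Bun}^{[b,a]}_{\alpha-\gamma}\times\mathrm{Bun}^{<b}_\gamma\qquad\text{and}\qquad\mathrm{Bun}^{[b,a]}_{\alpha-\gamma}\times M_\gamma(b),$$
where superscripts restrict the HN slopes. By Lemma 6(a), the Künneth formula and the goodness of $M_\gamma(b)$, the map $H^*(W_\gamma;\Lambda)\to H^*(X_\gamma;\Lambda)$ is onto.

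The stratum $X_\gamma$ lies in the smooth open set $\mathcal P^\circ_\alpha$, so by excision it has a Thom isomorphism in $X_{\le\gamma}$. Since $m=\ell$, the complex $N^\bullet$ equals $\mathcal Hom(A,B)$ for both strata. Thus the forgetful map identifies their normal bundles, and it pulls back the Thom class to the Thom class. This proves the claim.

Now consider the following commutative diagram, with coefficients in $\Lambda$. Its rows are exact, and the top row ends in $0$ because $W_{<\gamma}$ is good.
$$\begin{array}{ccccccc}
H^*(W_{\le\gamma},W_{<\gamma})&\to&H^*(W_{\le\gamma})&\to&H^*(W_{<\gamma})&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H^*(X_{\le\gamma},X_{<\gamma})&\to&H^*(X_{\le\gamma})&\to&H^*(X_{<\gamma})
\end{array}$$
The left vertical map is onto by the claim, and the right one is onto by induction. Hence the middle one is onto. After finitely many steps $X_{\le\gamma}=X$. Since $W_{\le\gamma}$ is good, $X$ is good.

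Parts (1) and (2) follow because $\{\delta_\tau\le\delta\}=X(\tau+\delta,\tau-\delta)$ for $\delta\geq0$. In part (3), twisting by $D$ adds $\deg D$ to both $\mu_{\max}(E)$ and $\mu_{\min}(Q)$. The embedding covers an isomorphism of stacks of bundles, so (3) follows from (2). ∎

The proof also computes the equivariant Poincaré series as a finite sum:
$$P_t(X(a,b))=\sum_\gamma t^{-2\chi(\alpha-\gamma,\gamma)}\,P_t\bigl(\mathrm{Bun}^{[b,a]}_{\alpha-\gamma}\bigr)\,P_t\bigl(M_\gamma(b)\bigr).$$
Here a stack of class $0$ is a point, and the $M_\gamma(b)$ are smooth moduli spaces whose Betti numbers are given in [Mac, MR].

## 7. Proof of Theorem 3

Since $\tau>d/r$, we have $X(a,\tau)\subset\mathcal P^\circ_\alpha$ for every $a$.

Let $(E,\phi)$ be $\tau$-semistable and let $F$ be semistable of class $\gamma$. If $\mu(F)>\tau$, then $\mathrm{Hom}(F,E)=0$, so $K_\gamma^+$ restricts to the vector bundle with fibre $\mathrm{Ext}^1(F,E)$. If $\mu(F)<\tau$, then $\mathrm{Hom}(Q,F)=0$, so $K^-_\gamma$ restricts to the vector bundle with fibre $\mathrm{Ext}^1(Q,F)$. Chern classes vanish above the rank, so $I_\tau$ lies in the kernel of the Kirwan map.

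For the converse we work one stratum at a time, as in [EK]. To work over $\mathbb Z$ and handle strictly semistable $F$, we add a framing at $p$.

**Proposition 7.** *Let $U'\subset U$ be one of the following inclusions of open substacks of $\mathcal P^\circ_\alpha$:*

* *$(+)$ $\mu>\tau$, $U=X(\mu,\tau)$, and $U'=U\cap\{\mu_{\max}(E)<\mu\}$;*
* *$(-)$ $\mu<\tau$, $U=\{\mu_{\min}(Q)\ge\mu\}$, and $U'=\{\mu_{\min}(Q)>\mu\}$.*

*Then the kernel of $H^*(U)\to H^*(U')$ is contained in the image of $I_\tau$.*

*Proof.* **Step 1: reduction to Gysin classes.** In case $(+)$, let $A$ be the HN factor of $E$ of slope $\mu$, which is a subbundle. In case $(-)$, let $A$ be the HN factor of $Q$ of slope $\mu$, which is a quotient. In both cases $0\le\operatorname{rk}A<r$.

The substacks $U_s=\{\operatorname{rk}A\le s\}$ are open by (Quot), with $U_0=U'$ and $U_{r-1}=U$. By subtracting elements of $I_\tau$ successively, it suffices to prove the assertion for each inclusion $U_{s-1}\subset U_s$.

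Suppose $S=U_s\setminus U_{s-1}$ is nonempty, and put $\gamma=(s,s\mu)$. Then $S$ is an elementary stratum with $\ell=2$ and base $\mathrm{Bun}^{ss}_\gamma\times Y$. Here $Y\subset\mathcal P^\circ_{\alpha-\gamma}$ parametrizes the complementary pair $(E',\phi')$, with cokernel $Q'$:

* In case $(+)$, $E'=E/A$ and $Y=\{\mu_{\max}(E')<\mu,\ \mu_{\min}(Q')\ge\tau\}$. We have $\phi'\ne0$, since otherwise $E'$ would be a quotient of $Q$ of slope $<d/r$. As $Q$ is an extension of $Q'$ by $A$, the conditions $\mu_{\min}(Q)\geq\tau$ and $\mu_{\min}(Q')\geq\tau$ are equivalent.
* In case $(-)$, $E'=\ker(E\to A)$ and $Y=\{\mu_{\min}(Q')>\mu\}$.

In both cases Lemma 6(b) gives
$$\operatorname{codim}S=\rho+\chi(\gamma,\gamma),\qquad\text{where }\rho=\rho^\pm_\gamma.\tag{6}$$

The stack $Y$ is an open union of $\tau$-type strata, so it is good. Thus $H^*(S)$ is generated by the images of $H_\gamma$ and $H_{\alpha-\gamma}$. On $C\times S$ we have $[E']=[E]-[A]$ in K-theory. By (AB) and the Whitney formula, $H^*(S)$ is therefore generated by the images of $H_\gamma$ and $H_\alpha$.

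By Lemma 6(c) and the projection formula, it now suffices to show that $\iota_*u\in H^*(U_s)$ lies in the image of $I_\tau$ for each homogeneous $u\in H_\gamma$.

**Step 2: a compact family of bundles.** We use the following theorem of Huybrechts and Lehn [HL]. Fix a coherent sheaf $\mathcal D$ and a rational number $\eta>0$. A sheaf $F$ of class $(s,e)$ with a nonzero map $j:F\to\mathcal D$ is called *stable* if
$$\deg F'-\eta\,\varepsilon(F')<\frac{\operatorname{rk}F'}{s}(e-\eta)$$
for all $0\ne F'\subsetneq F$. Here $\varepsilon(F')=0$ if $j|_{F'}=0$, and $\varepsilon(F')=1$ otherwise. Semistability is defined with $\le$. The theorem says that stable objects have a fine moduli space, which is projective if all semistable objects are stable.

Take $\mathcal D=\mathcal O_p^{\oplus N}$ and $\eta<1/s$. Then stability and semistability both say the following: $F$ is a semistable bundle, and $j:F_p\to\mathbb C^N$ is nonzero on the fibre of every nonzero subbundle of the same slope as $F$.

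In case $(+)$, let $Z$ be this moduli space for the class $\gamma$. In case $(-)$, dualize: let $Z$ parametrize semistable $F$ of class $\gamma$ with a map $j:\mathbb C^N\to F_p$ that is nonzero in the fibre of every nonzero quotient bundle of slope $\mu$.

In both cases $Z$ is projective, and it is open in a vector bundle of rank $Ns$ over $\mathrm{Bun}_\gamma$. So $Z$ is smooth of dimension $Ns-\chi(\gamma,\gamma)$. Let $J$ be the bundle on $Z$ with fibre $\mathrm{Hom}(F_p,\mathbb C^N)$ in case $(+)$ and $\mathrm{Hom}(\mathbb C^N,F_p)$ in case $(-)$. It has the nowhere vanishing section $j$, so
$$c_{Ns}(J)=0.\tag{7}$$

Let $\tilde U\to U_s$ be the bundle of injections $i:E_p\to\mathbb C^N$ in case $(+)$, and of surjections $i:\mathbb C^N\to E_p$ in case $(-)$. Its fibres are $2(N-r)$-connected. Choose $N$ so large that $H^*(U_s)\to H^*(\tilde U)$ is injective in the degree of $\iota_*u$.

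Let $\tilde S\subset\tilde U$ be the preimage of $S$. The bundle $A$, with the framing induced by $i$, defines a map $\tilde S\to Z$. By (6), its graph $\Gamma\subset Z\times\tilde U$ is a smooth closed substack of codimension $Ns+\rho$.

**Step 3: the class of the graph.** On $Z\times\tilde U$, restriction to $p$ and composition with $i$ define a map of complexes
$$R\mathrm{Hom}(F,E)\to J\quad\text{in case }(+),\qquad R\mathrm{Hom}(Q,F)\to J\quad\text{in case }(-).$$
Let $f$ be a nonzero map $F\to E$, respectively $Q\to F$. Its image has slope $\ge\mu$, and the saturation of its image has slope $\le\mu$. So the image is a subbundle of slope $\mu$, and in particular $f_p\ne0$.

The map of complexes is therefore injective on $H^0$ at every point. Hence its cone is a vector bundle $\mathcal V$, of class $J+K^\pm_\gamma$ and rank $Ns+\rho$. Let $\sigma$ be the image of $j$ in $\mathcal V$.

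The cone commutes with base change. So on any test scheme, $\sigma$ vanishes if and only if $j=i\circ f_p$, respectively $j=f_p\circ i$, for a family of maps $f$, which is then unique.

The condition defining $Z$ forces such an $f$ to be injective in case $(+)$, because a nonzero kernel would be a subbundle of slope $\mu$ killed by $j$. Dually, $f$ is surjective in case $(-)$. Thus $f$ makes $F$ a subbundle of $E$, respectively a quotient bundle of $Q$, of rank $s$ and slope $\mu$. Since $\operatorname{rk}A\le s$, it is $A$ on every fibre. So the resulting filtered family is a family in the elementary stratum $S$, and $j$ is the framing induced by $i$. Conversely, $\sigma$ vanishes on $\Gamma$.

Hence the zero scheme of $\sigma$ is $\Gamma$. It is smooth of codimension $\operatorname{rk}\mathcal V$, so
$$[\Gamma]=c_{Ns+\rho}(\mathcal V)=\sum_{k\ge\rho}c_{Ns+\rho-k}(J)\,c_k(K^\pm_\gamma).$$
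The term $k=\rho$ vanishes by (7). Multiply by the pullback of $u$ to $Z$ and integrate over $Z$:
$$(\iota_*u)|_{\tilde U}=\sum_{k>\rho}\int_Z u\cdot c_{Ns+\rho-k}(J)\cdot c_k(K^\pm_\gamma).$$
The first two factors of each integrand come from $Z$. So the right side is the pullback of an integer combination of coefficients of the $c_k(K^\pm_\gamma)$ with $k>\rho$. By the choice of $N$, the same identity holds on $U_s$. ∎

*End of the proof of Theorem 3.* Let $\xi\in H_\alpha$ have degree $q$ and vanish on $X(\tau,\tau)$. The possible slopes form a discrete set.

First apply case $(+)$ for successive slopes $\mu>\tau$. The condition $\mu_{\min}(Q)\ge\tau$ gives $\mu_{\min}(E)\ge\min(0,\tau)$, which bounds $\mu_{\max}(E)$. So after finitely many changes by elements of $I_\tau$, the class $\xi$ vanishes on $\{\mu_{\min}(Q)\ge\tau\}$.

Next apply case $(-)$ for successive slopes $\mu<\tau$. For any given $b$, finitely many further changes make $\xi$ vanish on $\{\mu_{\min}(Q)\ge b\}\subset\mathcal P^\circ_\alpha$.

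Since $\mu_{\min}(Q)\ge\mu_{\min}(E)$, Lemma 4 shows that the complement of this open set has codimension $>q$ when $b\ll0$. By (Codim), $\xi$ then vanishes on $\mathcal P^\circ_\alpha$. By Theorem 2(1), $\xi=0$. Thus the kernel of the Kirwan map is $I_\tau$, and the map is onto by Theorem 1. ∎

## 8. The Yang–Mills–Higgs flow

This section is not used in the proofs above. It shows that in every rank our filtration is defined by the flow, as it is in [WW].

Normalize $\operatorname{vol}(C)=2\pi$, and put $\langle x,y\rangle=\frac1{2\pi}\int\operatorname{tr}(xy)$ for Hermitian endomorphisms. Let
$$\mathfrak m=\sqrt{-1}\,{*\Theta}+\phi\phi^*-\tau,$$
where $\Theta$ is the Chern curvature. The Yang–Mills–Higgs functional is $\|\mathfrak m\|^2$.

We apply Trautwein's Theorems A and B(1) in [Tr] to the standard action of $U(r)$ on $\mathbb C^r$. They say that the gradient flow exists for all time, stays in one $\mathcal G^{\mathbb C}$-orbit, and converges in $W^{1,2}\times W^{2,2}$ to a critical point. They also say that the limiting value $\|\mathfrak m_\infty\|$ is the infimum of $\|\mathfrak m\|$ on the orbit.

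**Proposition 8.** *If the initial pair has $\tau$-type $(r_i,\mu_i)_i$, then the nonzero eigenvalues of $\mathfrak m_\infty$ are the constants $\mu_i-\tau$, with multiplicities $r_i$. In particular, the operator norm of $\mathfrak m_\infty$ is $\delta_\tau(E,\phi)$.*

*Proof.* Take any point of the orbit. Let $E_\bullet$ be its $\tau$-filtration, with factors $F_i$ and possibly zero middle factor $F_m=F$. Put $\lambda_m=0$, and $\lambda_i=\mu(F_i)-\tau$ for $i\ne m$. Let $\pi_k$ be the orthogonal projection onto $E_k$. The endomorphism
$$\Psi=\sum_{k<m}(\lambda_k-\lambda_{k+1})\pi_k-\sum_{m\le k<\ell}(\lambda_k-\lambda_{k+1})(1-\pi_k)$$
has eigenvalue $\lambda_i$ on the $i$-th orthogonal summand. So $\|\Psi\|^2=\epsilon$, in the notation of §5.

The Chern–Weil formula gives $\langle\mathfrak m,\pi_k\rangle\ge\deg_\tau E_k$. For $k\ge m$ we have $(1-\pi_k)\phi=0$, so it also gives $\langle\mathfrak m,1-\pi_k\rangle\le\deg_\tau(E/E_k)$. Summing yields $\langle\mathfrak m,\Psi\rangle\ge\sum\lambda_i\deg_\tau F_i=\epsilon$. Therefore
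$$\|\mathfrak m-\Psi\|^2\le\|\mathfrak m\|^2-\epsilon.\tag{8}$$

By rescaling extensions, the orbit closure contains the graded object of the $\tau$-filtration. If $(F,\bar\phi)$ is nonzero and not $\tau$-stable, it has a subbundle of slope $\tau$, or a quotient bundle of slope $\tau$ killing $\bar\phi$. We split this off by a further rescaling and repeat. Splitting the semistable bundles in the same way, we find in the orbit closure a direct sum of stable bundles and at most one $\tau$-stable pair.

By the Narasimhan–Seshadri theorem, a stable bundle admits a metric for which $\sqrt{-1}\,{*\Theta}$ equals its slope. By Bradlow's theorem [Br], a $\tau$-stable pair admits a metric with $\mathfrak m=0$. So the orbit closure contains a point with $\|\mathfrak m\|^2=\epsilon$. Together with (8), this shows that the infimum of $\|\mathfrak m\|^2$ on the orbit is $\epsilon$.

Along the flow, (8) now gives $\|\mathfrak m_t-\Psi_t\|\to0$. Hence $\Psi_t\to\mathfrak m_\infty$ in $L^2$, and $\mathfrak m_\infty$ has the same constant eigenvalues as the $\Psi_t$. ∎

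## 9. Several sections

Theorem 1 does not extend to bundles with an arbitrary number of sections. Let $C$ be a general curve of genus 4. It has exactly two line bundles $L_1,L_2$ of degree 3 with $h^0\geq2$, and both have $h^0=2$.

Let $M$ be the projective moduli space of degree 3 line bundles with $N\ge4$ sections, not all zero. This is the semistable locus for $\tau>3$. Over each $L_i$ it contains a copy of $\mathbb P^{2N-1}$, and the rest of $M$ has dimension $N+2<2N-1$. So $H^{4N-2}(M;\mathbb Q)=\mathbb Q^2$.

The two maps $\mathbb P^{2N-1}\to\mathrm{Bun}_{(1,3)}$ classify the families $L_i\boxtimes\mathcal O(1)$, so they are homotopic. Every class from $B\mathcal G$ therefore has the same integral over both components, and the Kirwan map is not onto.
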